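# Small weight codewords of the point–hyperplane code beyond the square-root barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=p^h$ with $h\ge2$, and let $q_0$ be the order of the largest proper subfield of $\mathbb F_q$. Codewords of the $p$-ary code of points and hyperplanes of $\mathrm{PG}(n,q)$ were known to be combinations of few hyperplanes up to weight about $q^{n-1/2}$. We show that the true threshold is $(1+o(1))q^n/q_0$, uniformly in $n$, whenever $q_0/h^2\to\infty$. This covers all composite $h$ and all bounded $h$. For every non-prime $q$ we reach weight of order $q^n/(q_0+h^2)$. The main ingredient is a new lower bound on the degree of Frobenius nonclassical plane curves.

## 1. Introduction

Throughout, $q=p^h$ with $p$ prime and $h\ge2$, $n\ge2$, and $\theta_i=(q^{i+1}-1)/(q-1)$. The code $\mathcal C_{n-1}(n,q)$ is the $\mathbb F_p$-span of the characteristic functions of the hyperplanes of $\mathrm{PG}(n,q)$.

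### Previous results

A codeword $c$ is known to be a linear combination of $\lceil \mathrm{wt}(c)/\theta_{n-1}\rceil$ hyperplanes in the following cases.

* **Szőnyi and Weiner [SW].** Here $n=2$ and $q>27$. The weight is less than $(\lfloor\sqrt q\rfloor+1)(q+1-\lfloor\sqrt q\rfloor)$ if $h>2$, and less than $(p-1)(p-4)(p^2+1)/(2p-1)$ if $h=2$.
* **Bartoli and Denaux [BD].** Here $n\ge3$. The weight is at most $(\lfloor\sqrt q/2^{n-2}\rfloor-1)\theta_{n-1}$ if $h>2$, and at most $(\lfloor p/2^n\rfloor-1)\theta_{n-1}$ if $h=2$.
* **Adriaensen and Denaux [AD].** Here $q\ge32$. The weight is at most $\lfloor\sqrt q-\frac32\rfloor\theta_{n-1}$ if $h>2$, and at most $\frac12(\sqrt q-7)\theta_{n-1}$ if $h=2$.

The last result, which also covers codes of other subspaces, is the best I know of for general $n$. Hermitian varieties show that the order $q^{n-1/2}$ is optimal when $q$ is a square. We show that it is far from optimal otherwise.

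### New results

Let $q_0$ be the order of the largest proper subfield of $\mathbb F_q$, and put
$$\kappa=\min\Big\{p^{\lfloor h/2\rfloor}+2,\ \ \max\big(100h,\ \sqrt{q_0}+4h\big)^2\Big\}.$$

**Theorem 1.** *Let $M$ be an integer with $0\le M\le\max\{\sqrt q-1,\ q/(\kappa+2)\}$. Every $c\in\mathcal C_{n-1}(n,q)$ with*
$$\mathrm{wt}(c)\le (M+1)(q-M)\,\theta_{n-2}$$
*is a linear combination of at most $M$ hyperplanes.*

A combination $c$ of exactly $\mu$ distinct hyperplanes satisfies
$$\mu\big(\theta_{n-1}-(\mu-1)\theta_{n-2}\big)\le \mathrm{wt}(c)\le\mu\theta_{n-1}.\tag{1}$$
For $\mu\le\sqrt q$ this gives $\mu=\lceil\mathrm{wt}(c)/\theta_{n-1}\rceil$; for larger $\mu$ that formula can fail. The choice $M=\lfloor\sqrt q\rfloor-1$ covers all weights up to $M\theta_{n-1}$, so it already contains [BD] and the hyperplane case of [AD]. The other choice of $M$ gives the main improvement.

**Theorem 2.** *Let $w(n,q)$ be the least weight of a codeword that is not a linear combination of at most $q/2$ hyperplanes. Then $w(n,q)\ge q^n/(\kappa+4)$. If $q_0\ge3$, then $w(n,q)\le q^n/q_0+\theta_{n-2}$. In particular, uniformly in $n$,*
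$$w(n,q)=(1+o(1))\,q^n/q_0\qquad\text{as } q_0/h^2\to\infty .$$

The condition $q_0/h^2\to\infty$ holds as $q\to\infty$ with $h$ bounded. It also holds as $q\to\infty$ with $h$ composite, since then $q_0\ge p^{\sqrt h}$. Asymptotically, the weights covered compare as follows.

| $q$ | previously | here |
|---|---|---|
| $p^2$ | $\frac12q^{n-1/2}$ | $q^{n-1/2}$, sharp |
| $p^h$, $h$ odd and fixed or composite, with least prime factor $r$ | $q^{n-1/2}$ | $q^{n-1/r}$, sharp |
| $p^h$, $p$ fixed, $h$ prime | $q^{n-1/2}$ | order $q^n/\log^2q$ |

In the last row I do not know whether the logarithmic factor can be removed. For $n=2$ and even $h\ge4$, the bound of [SW] is exact and slightly better than ours.

Let $k=\overline{\mathbb F}_q$; "rational" means defined over $\mathbb F_q$. An irreducible plane curve $f(X,t)=0$ over $k$ is *Frobenius nonclassical* if
$$f\ \mid\ (X^q-X)f_X+(t^q-t)f_t .$$
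This says that the Frobenius image of a general point lies on the tangent at that point, so it is invariant under $\mathrm{PGL}_3(\mathbb F_q)$. The known general bound for the degree $d\ge2$ of such a curve is $d\ge\sqrt q+1$ [HV, BH]. Theorem 1 rests on the following.

**Theorem 3.** *A Frobenius nonclassical plane curve of degree $d\ge2$ has $d\ge q/\kappa$.*

### Tools

Besides standard facts on curves, we use two published results.

* **[BH, Theorem 1.3 and Corollary 3.2].** A Frobenius nonclassical curve of degree $d\ge2$ defined over $\mathbb F_q$ has at least $d(q+2-d)$ smooth points in $\mathrm{PG}(2,q)$, and $d\ge\sqrt q+1$.
* **Schwartz–Zippel with multiplicities [DKSS].** The multiplicities of a nonzero polynomial $P$ at the points of $\mathbb F_q^s$ sum to at most $q^{s-1}\deg P$.

We also use the elementary fact that the determinant of a polynomial matrix vanishes at a point to order at least the corank there.

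Attaching a curve to a point set goes back to Segre's work on arcs. Our determinant counts are related to the resultant method of [SW]. The inseparability of the Gauss map in §2.1 is due to Hefez and Voloch [HV], and Lemma 5 adapts Castelnuovo's method of bounding the genus.

## 2. Proof of Theorem 3

Let $x$ be a coordinate function on the curve. We find an unexpectedly small relation between $x$ and one of its powers $x^{p^c}$. We then show that the exponents $c \bmod h$ admitting such a relation are closed under differences, up to a small loss. This produces a subfield.

### 2.1 The curve and its dual

As $\kappa\ge4$, we may assume $\delta:=d/q\le1/3$. The curve misses some point of $\mathrm{PG}(2,q)$, so we may take $f$ monic of degree $d$ in $X$. Let $K=k(x,t)$ be the function field, $g$ its genus, and $L=k(t)$. Thus $[K:L]=d$.

If $f_X$ vanished in $K$, so would $f_t$, which is impossible. Hence $K/L$ is separable, and $b=dx/dt=-f_t/f_X$ satisfies
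$$x^q-x=b\,(t^q-t).\tag{2}$$

For $\tau\in\mathbb F_q$ let $\Sigma_\tau=\{a\in\mathbb F_q:f(a,\tau)=0\}$. Since $f(X,\tau)$ divides $(X^q-X)f_X(X,\tau)$, the gcd of $f(X,\tau)$ and $f_X(X,\tau)$ has degree at least $d-|\Sigma_\tau|$. The discriminant of $f$ vanishes at $\tau$ to at least this order, and it is nonzero of degree at most $d(d-1)$. Therefore
$$\sum_{\tau\in\mathbb F_q}|\Sigma_\tau|\ge d(q+1-d).\tag{3}$$
This exceeds $d^2$, so by Bézout's theorem the curve equals its Frobenius conjugate and is defined over $\mathbb F_q$. By [BH], $d\ge\sqrt q+1$, and there are at least $d(q+1-d)$ smooth affine rational points. At these points $b$ takes values in $\mathbb F_q\cup\{\infty\}$.

If $b$ were constant, it would lie in $\mathbb F_q$, and (2) would make the curve a line. So $b$ is nonconstant. Differentiating (2) gives $db=0$. Hence $b=B^Q$ with $Q=p^e$, $e\ge1$ and $dB\ne0$.

We have $Q\deg B=\deg b\le d(d-1)$, and the smooth rational points give $(q+1)\deg B\ge d(q+1-d)$. So $Q<d/(1-\delta)$, that is,
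$$R:=q/Q>1/\delta-1.\tag{4}$$
In particular $1\le e<h$. Put $A=x^R-Bt^R$. By (2),
$$x^R=A+Bt^R,\qquad x=A^Q+B^Qt .$$

Let $\mathbf x=(1,t,x)$ and $\mathbf z=(A,B,-1)$. With powers taken coordinatewise, these equations and their differentials give
$$\mathbf x\times d\mathbf x=-\mathbf z^Q\,dt,\qquad \mathbf z\times d\mathbf z=\mathbf x^R\,dB .$$
Let $E$ and $E^*$ be the least common pole divisors of the coordinates of $\mathbf x$ and of $\mathbf z$. Then $\deg E=d$, and $E$ is the pole divisor of $t$. Put $d^*=\deg E^*$.

Rescaling $\mathbf x$ by a function rescales $\mathbf x\times d\mathbf x$ by its square. Doing this locally gives $\operatorname{div}(dt)\ge QE^*-2E$, and likewise $\operatorname{div}(dB)\ge RE-2E^*$. Hence
$$Qd^*\le2g-2+2d,\qquad Rd\le 2g-2+2d^*.\tag{5}$$
Since $2g-2\le d(d-3)$, we get $R\le d-3+2(d-1)/Q$, so $Q>1/\delta-2$. With (4), this proves
$$q/d<\min(Q,R)+2\le p^{\lfloor h/2\rfloor}+2.$$

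Put $\varepsilon=\sqrt\delta$. **For the rest of §2 we assume $\varepsilon\le1/(100h)$**, so $\varepsilon\le1/200$. It remains to prove $1/\varepsilon\le\sqrt{q_0}+4h$.

### 2.2 Good exponents

Let $S=p^c$ with $0<c<h$. An *$S$-relation* is a nonzero $P\in L[X,W]$ with $P(x,x^S)=0$. Its bidegree is $(\deg_XP,\deg_WP)$. Let $\eta_S(u,v)$ be the dimension of the $L$-span of the elements $x^{i+Sj}$ with $0\le i<u$ and $0\le j<v$.

We use Bézout's theorem on $\mathbb P^1\times\mathbb P^1$ in the following form.

**(B)** If coprime polynomials of bidegrees $(\beta,\alpha)$ and $(\beta',\alpha')$ over a field $F$ have a common zero $(\xi,\zeta)$, then $[F(\xi,\zeta):F]\le\alpha\beta'+\beta\alpha'$.

An $S$-relation $P$ of bidegree $(\beta,\alpha)$ has these properties.

* **(R1)** $\eta_S(u,v)\le u\alpha+v\beta$. This follows by counting multiples of $P$.
* **(R2)** If $P$ is irreducible, it divides every $S$-relation of bidegree $(\beta',\alpha')$ with $\alpha\beta'+\beta\alpha'<d$. This follows from (B).
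* **(R3)** If $\beta<S$, then $P(X,X^S)\ne0$, so $\beta+S\alpha\ge d$.

Call $c$ *$\sigma$-good* if there is an $S$-relation with
$$\deg_X\le\sigma\delta S,\qquad \deg_W\le\sigma\delta q/S.\tag{6}$$
The relation may be taken irreducible. We regard $c$ as a nonzero residue modulo $h$.

**Lemma 4.** *If an $S$-relation of bidegree $(\beta,\alpha)$ satisfies (6) with $\sigma\le1.1$, then $S$ and $q/S$ are at least $1/(\sigma\delta)$, and $\alpha\ge0.9\,d/S$.*

*Proof.* Both $\alpha$ and $\beta$ are at most $\sigma d/2<d$. Both $x$ and $x^S$ have degree $d$ over $L$, by separability. Hence $\alpha,\beta\ge1$, which gives the first claim. It follows that $\beta\le\sigma^2\delta d$, and (R3) gives the second. ∎

### 2.3 A first good exponent

**Lemma 5.** *The exponent $-e$, corresponding to $S=R$, is $\exp(7\varepsilon)$-good.*

*Proof.* Write $\eta=\eta_R$, and fix an integer $v\ge d/R=\delta Q$. The direct image of $\mathcal O((v-1)E^*)$ under the map $t$ to $\mathbb P^1$ splits as $\bigoplus_{i=1}^d\mathcal O(n_i)$. By Riemann–Roch, $\sum(n_i+1)=(v-1)d^*+1-g$.

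The space $H^0((v-1)E^*+(u-1)E)$ spans an $L$-subspace of $K$ of dimension $\#\{i:n_i>-u\}$. As $x^R=A+Bt^R$, this subspace contains all $x^{i+Rj}$ with $i<u$ and $j<v$. Hence
$$\sum_{u\ge1}\big(d-\eta(u,v)\big)\ge-\sum_i n_i=(g-1+d+d^*)-vd^*.$$
By (5), $g-1+d+d^*$ is at least $Qd^*/2$ and at least $Rd/2$. The left side is also nonnegative, so it is at least $\frac12Rd\,(1-2v/Q)$.

For $u\ge R$ we have $\eta(u,v)=d$, because $Rv\ge d$. Put $\psi(u)=\eta(u,v)-ud/R$ for $0\le u\le R$. The last estimate gives
$$\sum_{u=0}^R\psi(u)\le Rdv/Q=\delta R^2v.\tag{7}$$

Let $V_u$ be the span defining $\eta(u,v)$. Multiplication by $x$ maps $V_u/V_{u-1}$ onto $V_{u+1}/V_u$, so $\psi$ is concave. Also $\psi(0)=\psi(R)=0$. Thus $\psi\ge0$ and $\sum\psi\ge\frac R2\max\psi$, whence
$$\eta(u,v)\le\delta Qu+2\delta Rv .$$
Take $u=\lfloor\rho R\rfloor+1$ and $v=\lfloor\rho'Q\rfloor+1$, where $0<\rho,\rho'<1$ and $\delta/\rho'+2\delta/\rho\le1$. Then $\eta(u,v)<uv$, so there is an $R$-relation of bidegree at most $(\rho R,\rho'Q)$.

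The choice $\rho=\rho'=3\delta$ gives an irreducible $R$-relation $P$ of bidegree $(\beta,\alpha)$ with $\beta\le3\delta R$ and $\alpha\le3\delta Q$. The choice $\rho=1/4$, $\rho'=\delta/(1-8\delta)$ gives a relation that is divisible by $P$, by (R2). Hence
$$\alpha\le\delta Q/(1-8\delta).$$

It remains to improve the bound on $\beta$. Take $v=\lfloor\varepsilon Q\rfloor+1$. As $\beta<d$, we have $\alpha\ge1$, so $\alpha+1\le2\alpha\le2.1\varepsilon v$. For $\beta\le u\le(1-4\varepsilon)R$,
$$(u-1)\alpha+(v-1)\beta\le d\Big(\frac{1-4\varepsilon}{1-8\delta}+3\varepsilon\Big)<d .$$
So (R2) gives $\eta(u,v)=uv-(u-\beta)(v-\alpha)=u\alpha+(v-\alpha)\beta$. By (R3), $\alpha\ge(d-\beta)/R$, and therefore
$$\psi(u)\ge(v-\alpha-1)\beta\ge(1-2.1\varepsilon)v\beta .$$
There are at least $(1-4.1\varepsilon)R$ such integers $u$. Now (7) yields
$$\beta\le\frac{\delta R}{(1-2.1\varepsilon)(1-4.1\varepsilon)}\le\exp(7\varepsilon)\,\delta R.\qquad∎$$

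### 2.4 From rational fibres to the curve

**Lemma 6.** *Let $S=p^c$ with $0<c<h$, and let $\sigma\le1.3$. Suppose that for each $\tau\in\mathbb F_q$ there is a nonzero $P_\tau\in k[X,W]$ satisfying (6), with $P_\tau(a,a^S)=0$ for all $a\in\Sigma_\tau$. Then $c$ and $-c$ are both $(1+2\varepsilon)\sigma$-good.*

The hypothesis holds if $c$ is $\sigma$-good: scale the relation to have coprime coefficients in $k[t]$, and put $t=\tau$.

*Proof.* Raising $P_\tau(a,a^S)=0$ to the power $q/S$ and exchanging the variables gives the hypothesis for $-c$. So it suffices to treat $c$.

Let $V\subset k[X,W]$ be the space of polynomials satisfying (6) with $(1+2\varepsilon)\sigma$ in place of $\sigma$. The multiples of $P_\tau$ in $V$ form a subspace $V_\tau$ with
$$\dim V_\tau\ge\Big(\frac{2\varepsilon}{1+2\varepsilon}\Big)^2\dim V\ge3\delta\dim V.$$
Consider $G=\sum_{j=0}^{q-3d}G_jt^j$ with $G_j\in V$. Requiring $G|_{t=\tau}\in V_\tau$ for all $\tau\in\mathbb F_q$ imposes at most $(q-3d)\dim V$ linear conditions. So there is a solution $G\ne0$.

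The polynomial $G(X,X^S)\in k[X,t]$ has total degree at most
$$q-3d+(1+2\varepsilon)\sigma(d/2+d)\le q-d.$$
By (3), it vanishes at more than $d(q-d)$ points of the curve. So it is divisible by $f$, and $G$ is the required $S$-relation. ∎

### 2.5 Differences of good exponents

**Lemma 7.** *Let $0<c_1<c_2<h$, and let $c_i$ be $\sigma_i$-good with $1\le\sigma_i\le1.1$. Then $\pm(c_2-c_1)$ are $\exp(7\varepsilon)\sigma_1\sigma_2$-good.*

*Proof.* Write $S=p^{c_1}$, $ST=p^{c_2}$ and $STU=q$. Choose an irreducible $S$-relation $P_1(X,Y)$ and an irreducible $ST$-relation $P_2(X,Z)$ whose bidegrees $(\beta_i,\alpha_i)$ satisfy
$$\beta_1\le\sigma_1\delta S,\quad \alpha_1\le\sigma_1\delta TU,\qquad \beta_2\le\sigma_2\delta ST,\quad\alpha_2\le\sigma_2\delta U.$$
By Lemma 4, $1/S$ and $1/U$ are at most $1.1\delta$, and $\alpha_1\ge0.9\delta TU$, $\alpha_2\ge0.9\delta U$.

For $0<\rho_i<1$, a *relation of type* $(\rho_1,\rho_2,\rho_3)$ is a nonzero $G\in L[X,Y,Z]$ with $G(x,x^S,x^{ST})=0$ and degrees at most $\rho_1S,\rho_2T,\rho_3U$ in $X,Y,Z$.

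*Existence.* Put $n_1=\lfloor\rho_1S\rfloor+1$, $n_2=\lfloor\rho_2T\rfloor+1$ and $n_3=\lfloor\rho_3U\rfloor+1$. The values of the $n_1n_2n_3$ admissible monomials span a space of dimension at most $\eta_S(n_1,Tn_3)$, and also at most $\eta_{ST}(Sn_2,n_3)$. By (R1), a relation of the given type exists if either of the following holds:
$$\text{(E1)}\quad\frac{\sigma_1\delta}{\rho_2}\Big(\frac1{\rho_1}+\frac1{\rho_3}\Big)\le1,\qquad\quad\text{(E2)}\quad\frac{\sigma_2\delta}{\rho_1}\Big(\frac1{\rho_2}+\frac1{\rho_3}\Big)\le1 .$$

*Divisibility.* By (R2), a relation $G$ of type $(\rho_1,\rho_2,\rho_3)$ satisfies
$$P_1\mid G(X,Y,Y^T)\quad\text{if}\quad\sigma_1(\rho_1+\rho_3+2\delta)<1,\tag{D1}$$
$$P_2\mid G(X,X^S,Z)\quad\text{if}\quad\sigma_2(\rho_1+\rho_2+\rho_3)<1.\tag{D2}$$

*Uniqueness.* Let $G,G'$ be relations of types $\rho,\rho'$, with $G$ irreducible. We claim that $G\mid G'$ in each of the following cases.

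* **(U1)** Both types satisfy (D1), and $\rho_2\rho_3'+\rho_3\rho_2'<0.9\delta$.
* **(U2)** Both types satisfy (D2), and $\rho_1\rho_3'+\rho_3\rho_1'<0.9\delta$.

Suppose $G\nmid G'$, and let $\xi$ be transcendental over $L$.

In case (U1), choose $\zeta$ with $P_1(\xi,\zeta)=0$. By Gauss's lemma, $G(\xi,Y,Z)$ and $G'(\xi,Y,Z)$ are coprime over $L(\xi)$. They have the common zero $(\zeta,\zeta^T)$, of degree $\alpha_1\ge0.9\delta TU$. This contradicts (B).

In case (U2), choose $\zeta$ with $P_2(\xi,\zeta)=0$. Then $G(X,\xi^S,Z)$ and $G'(X,\xi^S,Z)$ are coprime over $L(\xi^S)$. They have the common zero $(\xi,\zeta)$, of degree $S\alpha_2\ge0.9\delta SU$. This again contradicts (B).

*A small relation.* By (E2) there is a relation $G$ of type $(0.8,5\delta,2\delta)$, which we may take irreducible. By (E1) there is a relation of type $(5\delta,0.4,10\delta)$. It is divisible by $G$, by (U1), since $50\delta^2+0.8\delta<0.9\delta$. So $G$ has type $(5\delta,5\delta,2\delta)$.

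Put $\sigma=(1+4\varepsilon)\sigma_1\sigma_2<1.24$. Since $(1+4\varepsilon)^{-1}+1.21\varepsilon\le1-2\varepsilon$, (E2) and (E1) respectively give relations of types
$$\Big(\frac{1-2\varepsilon}{\sigma_1},\ \sigma\delta,\ \varepsilon\Big)\qquad\text{and}\qquad\Big(\sigma\delta,\ \frac{1-2\varepsilon}{\sigma_2},\ \varepsilon\Big).$$
The first type satisfies (D1) and the second satisfies (D2). As $5\delta\varepsilon+2\sigma\delta^2<0.9\delta$, both relations are divisible by $G$, by (U1) and (U2). Hence $G$ has type $(\sigma\delta,\sigma\delta,2\delta)$.

*Specialisation.* Scale $G$ to have coprime coefficients in $k[t]$. For $\tau\in\mathbb F_q$, put $t=\tau$ and take $S$-th roots of the coefficients. This gives a nonzero $G_\tau\in k[X,Y,Z]$. For $a\in\Sigma_\tau$ we have $a^{1/S}=a^{TU}$, so $G_\tau(a^{TU},a,a^T)=0$.

Put $P_\tau(X,W)=G_\tau(W^U,X,W)$. This is nonzero because $\deg_ZG<U$. It vanishes at $(a,a^T)$ for all $a\in\Sigma_\tau$, and
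$$\deg_XP_\tau\le\sigma\delta T,\qquad\deg_WP_\tau\le\sigma\delta SU+2\delta U\le(1+3\delta)\sigma\delta q/T.$$
Lemma 6 finishes the proof, since $(1+2\varepsilon)(1+3\delta)(1+4\varepsilon)\le\exp(7\varepsilon)$. ∎

### 2.6 Conclusion

By Lemmas 5 and 6, $\pm e$ are $\exp(9\varepsilon)$-good. Let $e_0=\gcd(e,h)$ and $r=h/e_0\ge2$.

We claim that $\pm je$ are $\exp(16j\varepsilon)$-good for $1\le j\le r/2$. All these constants are at most $\exp(8h\varepsilon)\le\exp(0.08)<1.1$. If $j+1\le r/2$, then $je$ and $-e$ are distinct nonzero residues, so Lemma 7 gives the step from $j$ to $j+1$.

One of the residues $\pm je$ equals $e_0$. Since $e_0$ is a proper divisor of $h$, Lemma 4 gives
$$q_0\ge p^{e_0}\ge\exp(-8h\varepsilon)/\varepsilon^2 .$$
Therefore $\sqrt{q_0}\ge1/\varepsilon-4h$. This proves Theorem 3. ∎

## 3. Proof of Theorem 1

Let $M$ be as in Theorem 1. Then $pM\le q$ and $3M<q$. Put
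$$d_1=M+\frac{M(M-1)}{q-2M+1}=\frac{M(q-M)}{q-2M+1}\le 2M<\frac{2q}3 .$$
If $M\le q/(\kappa+2)$, then $d_1<q/\kappa$. If $M\le\sqrt q-1$, then $d_1<M+1$. By Theorem 3 in the first case, and by the bound $d\ge\sqrt q+1$ from §2.1 in the second,
$$\text{every Frobenius nonclassical plane curve of degree at most } d_1\text{ is a line.}\tag{8}$$

Write $\mathbf y=(y_1,\dots,y_{n-1})$, and let $D=\sum_i(y_i^q-y_i)\,\partial/\partial y_i$.

**Lemma 8.** *Let $F\in k[X,\mathbf y]$ be irreducible of degree at most $d_1$, with $F_X\ne0$ and $F\mid(X^q-X)F_X+DF$. Then $F$ is a scalar multiple of $X-\ell(\mathbf y)$, where $\ell$ is an affine function over $\mathbb F_q$.*

*Proof.* For $F=X-a-\sum b_iy_i$, the condition reads $a^q-a+\sum(b_i^q-b_i)y_i^q=0$. So linear solutions are rational, and it suffices to prove that $F$ is linear.

For a rational line $\mathbf y=\mathbf a+t\mathbf b$, put $F^*(X,t)=F(X,\mathbf a+t\mathbf b)$. Then $F^*$ divides $(X^q-X)F^*_X+(t^q-t)F^*_t$. By the product rule, every simple irreducible factor of $F^*$ has the same property. Hence (8) gives:

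(†) A point where $F^*=0\ne F_X^*$ lies on a rational line $X=a+bt$ contained in $F^*=0$.

The product of $\operatorname{Res}_X(F,F_X)$ and the leading coefficient of $F$ in $X$ is nonzero, of degree at most $2d_1^2<q^2$. So $F(X,\mathbf y_0)$ has a simple root for some $\mathbf y_0\in\mathbb F_{q^2}^{n-1}$. The point $\mathbf y_0$ lies on a rational line. By (†), the hypersurface $F=0$ contains a rational line on which $F_X$ is not identically zero. As $\deg F_X<q$, there is a rational point $(x_1,\mathbf y_1)$ where $F=0\ne F_X$.

Let $X=\ell(\mathbf y)$ be the tangent hyperplane at this point. Applying (†) to every rational line through $\mathbf y_1$ shows that $F(\ell(\mathbf y),\mathbf y)$ vanishes on $\mathbb F_q^{n-1}$. Its degree is less than $q$, so it is zero. Thus $X-\ell(\mathbf y)$ divides $F$. ∎

**Proposition 9.** *Let $c:\mathbb F_q^n\to\mathbb F_p$ be a linear combination of affine hyperplanes with $\mathrm{wt}(c)<(M+1)(q-M)q^{n-2}$. Then $c$ is a linear combination of at most $M$ affine hyperplanes.*

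*Proof.* We use induction on the weight, and assume $c\ne0$. Some line through a point of the support contains at most $q-M$ points of the support, since otherwise $\mathrm{wt}(c)>(q-M)\theta_{n-1}$. Choose coordinates $(x,\mathbf y)$ in which this line is *vertical*, meaning that $\mathbf y$ is constant on it.

*Step 1: a recurrence.* Write $c$ as a combination of hyperplanes $x=\ell_H(\mathbf y)$ with coefficients $\gamma_H$, and hyperplanes $\ell_V(\mathbf y)=0$ with coefficients $\gamma_V$. For $j\ge0$ define
$$s_j=\sum_H\gamma_H\ell_H^{\,j}+\Big(\sum_{x\in\mathbb F_q}x^j\Big)\sum_V\gamma_V\big(1-\ell_V^{\,q-1}\big)\in\mathbb F_q[\mathbf y].$$
The second term vanishes for $j\le q-2$, so $\deg s_j\le j$ for all $j$. For rational $\mathbf y$ we have $s_j(\mathbf y)=\sum_xc(x,\mathbf y)x^j$.

Let $\Delta_N=\det(s_{i+j})_{0\le i,j<N}$, with $\Delta_0=1$. Its degree is at most $N(N-1)$. At a rational $\mathbf y$, the rank of the matrix is at most the weight of $c$ on the vertical line over $\mathbf y$. If $\Delta_N\ne0$, the multiplicity bound [DKSS] therefore gives
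$$Nq^{n-1}-\mathrm{wt}(c)\le N(N-1)q^{n-2},$$
that is, $\mathrm{wt}(c)\ge N(q+1-N)q^{n-2}$. Hence $\Delta_N=0$ for $M<N\le q-M$.

Let $m\le M$ be maximal with $\Delta_m\ne0$. Let $\Omega$ be the algebraic closure of $k(\mathbf y)$, and define a linear map $\Lambda:\Omega[X]\to\Omega$ by $\Lambda(X^j)=s_j$. There is a unique monic $f_0\in k(\mathbf y)[X]$ of degree $m$ with $\Lambda(X^jf_0)=0$ for $j<m$. We claim that
$$\Lambda(X^jf_0)=0\qquad\text{for all } j<q-M.\tag{9}$$

Otherwise let $J$ be the least exception. Consider the form $(P,P')\mapsto\Lambda(PP')$ in the basis
$$1,X,\dots,X^{m-1},\ f_0,Xf_0,\dots,X^{J-m}f_0 .$$
Its matrix is block diagonal. The first block has determinant $\Delta_m$. The second is anti-triangular, with anti-diagonal entries $\Lambda(X^Jf_0)\neq0$. So $\Delta_{J+1}\ne0$ with $m<J+1\le q-M$, a contradiction.

We will twice use the following consequence of the Vandermonde determinant: a nonzero function on $\mathbb F_q$ whose first $N$ moments vanish has weight greater than $N$. Together with (9) and our choice of coordinates, it shows that $m\ge1$.

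*Step 2: the roots of $f_0$.* Put $N_0=q-M+m$. By (9), the restriction of $\Lambda$ to degrees below $N_0$ factors through a functional $\bar\Lambda$ on $\mathcal A=\Omega[X]/(f_0)$. The pairing $\bar\Lambda(ab)$ is nondegenerate, since $\Delta_m\ne0$.

Let $0\le j<m$. As $pM\le q$ and $3M<q$, the indices $pj$, $pj+1$ and $j+q/p$ are less than $N_0$ and at most $q-2$. Since $\gamma_H^p=\gamma_H$ and $D\ell_H=\ell_H^{\,q}-\ell_H$, we obtain
$$s_{pj}=s_j^{\,p},\qquad s_{j+q/p}^{\,p}-s_{pj+1}=Ds_{pj+1}.\tag{10}$$

The first identity gives $\bar\Lambda(a^p)=\bar\Lambda(a)^p$ for all $a\in\mathcal A$. So $\bar\Lambda$ kills all nilpotent elements, and nondegeneracy forces $\mathcal A$ to be reduced. Thus $f_0$ has distinct roots $\phi_1,\dots,\phi_m$. The values $\lambda_i$ of $\bar\Lambda$ on the primitive idempotents lie in $\mathbb F_p^*$, and
$$s_j=\sum_{i=1}^m\lambda_i\phi_i^{\,j}\qquad(j<N_0).\tag{11}$$

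The derivation $D$ extends to the separable extension generated by the $\phi_i$. The second identity in (10) becomes
$$\sum_i\lambda_i\phi_i^{\,pj}\big(\phi_i^{\,q}-\phi_i-D\phi_i\big)=0\qquad(j<m).$$
The $\phi_i^{\,p}$ are distinct, so
$$\phi_i^{\,q}-\phi_i=D\phi_i\qquad(1\le i\le m).\tag{12}$$

*Step 3: the roots are affine functions.* Let $f_1\in k[\mathbf y][X]$ be the primitive polynomial proportional to $f_0$. Put $\nu=q-2M+1$, and let $Z$ be a new variable. Since $2(m-1)+\nu<N_0$, (11) gives
$$\det\Big(\Lambda\big(X^{i+j}(Z-X)^\nu\big)\Big)_{0\le i,j<m}=\Delta_m\,f_0(Z)^\nu .$$
The left side is a polynomial in $Z,\mathbf y$ of total degree at most $m(m-1)+m\nu$. It is nonzero, and by Gauss's lemma it is divisible by $f_1(Z)^\nu$. Hence $f_1$ has total degree at most $m+m(m-1)/\nu\le d_1$.

Let $F$ be the irreducible factor of $f_1$ having $\phi_i$ as a root. The root is simple, so $F_X\ne0$. Applying $D$ to $F(\phi_i,\mathbf y)=0$ and using (12) shows that $F$ divides $(X^q-X)F_X+DF$. By Lemma 8, $\phi_i$ is an affine function over $\mathbb F_q$.

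*Step 4: the induction.* Counting points that lie on exactly one of the hyperplanes shows that
$$\text{a combination of exactly }\mu\text{ affine hyperplanes has weight at least }\mu(q+1-\mu)q^{n-2}.\tag{13}$$
Let $c_1$ be the combination of the hyperplanes $x=\phi_i(\mathbf y)$ with coefficients $\lambda_i$, and put $c'=c-c_1$. Call a vertical line *bad* if $c'$ is not zero on it.

By (11), $c'$ has weight greater than $N_0$ on a bad line, so $c$ has weight greater than $q-M$ there. Thus there are fewer than $(M+1)q^{n-2}$ bad lines. On the other vertical lines $c=c_1$, and $c_1$ has weight at most $m$ on every vertical line. Hence, by (13),
$$\mathrm{wt}(c)-\mathrm{wt}(c')>\mathrm{wt}(c_1)-2m(M+1)q^{n-2}\ge m(q-1-3M)q^{n-2}\ge0 .$$

By induction, $c'$ is a combination of at most $M$ hyperplanes. So $c$ is a combination of exactly $\mu$ hyperplanes for some $\mu\le2M\le q-M$. Now (13) and the bound on $\mathrm{wt}(c)$ force $\mu\le M$. ∎

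*Proof of Theorem 1.* By averaging, some hyperplane $H_\infty$ has at most
$$\mathrm{wt}(c)\,q^n/\theta_n<(M+1)(q-M)q^{n-2}$$
points of the support outside it. Here we used $q^2\theta_{n-2}<\theta_n$. By Proposition 9, subtracting a combination of at most $M$ hyperplanes leaves a codeword supported in $H_\infty$.

Every codeword has the same sum on all lines, because every hyperplane meets every line in $1\bmod p$ points. So the remaining codeword is constant on $H_\infty$. Thus $c$ is a combination of at most $M+1$ hyperplanes. By (1), a combination of exactly $M+1$ hyperplanes has weight greater than $(M+1)(q-M)\theta_{n-2}$, so at most $M$ occur. ∎

## 4. Proof of Theorem 2

For the lower bound, apply Theorem 1 with $M=\lfloor q/(\kappa+2)\rfloor$. Then
$$(M+1)(q-M)\ge q^2\,\frac{\kappa+1}{(\kappa+2)^2}\ge\frac{q^2}{\kappa+4}.$$

For the upper bound we use a cone over the well-known norm–trace curve. Let $q=q_0^{\,r}$ with $q_0\ge3$, and let $d_0=(q-1)/(q_0-1)<q/2$. In homogeneous coordinates $z_0,\dots,z_n$ put
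$$\Phi=\sum_{i=0}^{r-1}z_1^{\,q_0^i}z_0^{\,d_0-q_0^i}-z_2^{\,d_0}.$$
Write $\mathrm{Tr}$ and $\mathrm N$ for the trace and norm to $\mathbb F_{q_0}$. Then $\Phi=\mathrm{Tr}(z_1)-\mathrm N(z_2)$ when $z_0=1$, and $\Phi=-\mathrm N(z_2)$ when $z_0=0$. So $c=1-\Phi^{q_0-1}$ is the characteristic function of $\Phi=0$, and it has weight $q^n/q_0+\theta_{n-2}$.

We check that $c$ is a codeword. Each monomial of $\Phi$ has the form $\prod_{i<r}z_{j_i}^{\,q_0^i}$. So each monomial of $\Phi^{q_0-1}$ has the form $\prod_{i<h}m_i^{\,p^i}$, with $m_i$ a monomial of degree $p-1$. By Lucas's theorem, it occurs with nonzero multinomial coefficient in $(\mathbf a\cdot\mathbf z)^{q-1}$.

The monomials of degree $q-1$ in $\mathbf a$ are linearly independent functions on $\mathbb F_q^{n+1}$. Hence $\Phi^{q_0-1}$ is an $\mathbb F_q$-combination of the functions $(\mathbf a\cdot\mathbf z)^{q-1}$ with $\mathbf a\ne0$. Now $1-(\mathbf a\cdot\mathbf z)^{q-1}$ is the characteristic function of a hyperplane, and $1$ is the sum of all hyperplanes. So $c$ is an $\mathbb F_q$-combination of hyperplanes. Applying an $\mathbb F_p$-linear projection $\mathbb F_q\to\mathbb F_p$ to the coefficients gives $c\in\mathcal C_{n-1}(n,q)$.

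Suppose $c$ were a combination of at most $q/2$ hyperplanes. Its restriction to the plane $z_3=\dots=z_n=0$ is nonzero, and would be a constant plus a combination of at most $q/2$ lines. Some line of that plane would then contain more than $q/2$ points of the support. But $\Phi$ restricts to a nonzero form of degree $d_0<q/2$ on every line of that plane. This contradiction proves the upper bound.

Finally, $\kappa\le(1+o(1))q_0$ when $q_0/h^2\to\infty$, which gives the asymptotic formula. ∎

## 5. An application to arcs

For even non-square $q$, Voloch [V] proved that a complete arc of $\mathrm{PG}(2,q)$ other than a hyperoval has at most $q-\sqrt{2q}+2$ points. Theorem 1 improves this for large $q$. For $h$ prime, the gap grows to order $q/\log^2q$.

**Corollary 10.** *Let $q$ be even and let $M$ be as in Theorem 1. Every arc of $\mathrm{PG}(2,q)$ with at least $q+2-M$ points lies in a hyperoval.*

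*Proof.* An arc $\mathcal K$ of size $q+2-s$, with $s\le M$, has $s$ tangents at each point. So it has $s(q+2-s)\le(M+1)(q-M)$ odd secants. By the dual of Theorem 1, some set $Y$ of $\mu\le M$ points has the same odd secants. By (1), $\mu\le s$.

A point of $Y$ lies on at least $q+2-\mu>s$ odd secants, so $Y$ is disjoint from $\mathcal K$. Thus $\mathcal K\cup Y$ is a nonempty set of at most $q+2$ points meeting every line evenly. Such a set is a hyperoval. ∎
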